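\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mmse}{\mathrm{mmse}}

\title{Capacity of Two-User Rayleigh Fading Broadcast Channels with Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper studies the two-user Gaussian broadcast channel with i.i.d.\ Rayleigh fading, whose transmitter learns the fading and the channel outputs after a unit delay. With one transmit antenna, the capacity region is determined exactly at every power $P$. With $M$ transmit antennas, $N$ antennas per receiver and $M\ge 2N$, the region is determined to within $O(1/\log P)$. In particular, for single-antenna receivers and $M\geq 2$ the sum capacity is
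$\frac43\bigl(\log\frac PM+\psi(M)\bigr)-\frac{2}{9(M-1)}+O(1/\log P)$ nats, where $\psi$ is the digamma function. Earlier work gave the factor $4/3$ and a constant-gap approximation. The code runs a \textit{Schalkwijk--Kailath} recursion on the difference of the two messages, initialized so that its signal is essentially a function of the noise and fading alone. The multi-antenna converse rests on a new lower bound on the information shared by two random projections of an arbitrary input.
\end{abstract}

\section{Introduction}

Feedback leaves the capacity of a memoryless point-to-point channel unchanged \cite{Shannon}, but it permits remarkably simple codes. In the Schalkwijk--Kailath ($S$-$K$) scheme \cite{SK}, the transmitter sends a message point and then repeatedly sends the receiver's estimation error. Elia \cite{Elia} recast the scheme as the stabilization of an unstable system. Li, Liang, Poor and Shamai \cite{LLPS} initialized its generalization to colored noise so that, after finitely many steps, the inputs depend on the past noise only. They deduced that a noisy eavesdropper learns only a bounded amount about the message.

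On broadcast channels, feedback can enlarge the capacity region \cite{Dueck,OL}, although not if the channel is physically degraded \cite{EG}. Ozarow and Leung \cite{OL} turned the latter fact into an outer bound by giving one receiver the output of the other. Linear feedback codes for channels without fading were developed in \cite{OL,Elia,GLSW,BSW}, and block-Markov codes for general channels in \cite{SW,VP}. For the packet erasure channel, the bound is met by sending the sum of two overheard packets \cite{GT}.

For fading channels, Maddah-Ali and Tse \cite{MAT} discovered that even completely outdated channel knowledge is useful. With two transmit antennas and two users, it raises the sum degrees of freedom from $1$ to $4/3$, and output feedback does not raise them further. Multi-antenna receivers were treated in \cite{VV}, and improved finite-power schemes in \cite{KCE}. The closest earlier result is that of Vahid, Maddah-Ali and Avestimehr \cite{VMA}. They found the region for single-antenna receivers to within $1.81$ bits per user, by quantizing the overheard signals and without using output feedback.

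Two questions remain when the outputs are fed back as well. 1) What is the capacity region, beyond its pre-log and a constant gap? 2) Can the overheard signals be exploited with no quantization loss? We make two contributions.
\begin{enumerate}
\item We construct a code with no such loss. For one transmit antenna we prove a matching converse, which gives the capacity region at every power.
\item For $M\ge2N$, we prove a converse that matches the code up to $O(1/\log P)$. For single-antenna receivers, the two results together cover every $M$.
\end{enumerate}

The idea taken from \cite{LLPS} is that an $S$-$K$ signal can be made independent of the message it refines. We run the recursion for a fictitious receiver that sees both outputs. Each real receiver then sees this signal as memoryless noise, and learns essentially nothing from it directly. It can, however, compute one of two additive shares of the fictitious receiver's estimate. If the refined point is the \emph{difference} of the two messages, one common index completes both shares. Running $S$-$K$ over a fading channel is not new \cite{LET}, nor is serving both users with a common update \cite{Dueck,GT,SW,MAT}. The new ingredients here are the shares of the difference and the multi-antenna converse.

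Section \ref{sec:model} gives the model. Section \ref{sec:prelim} recalls two tools and describes the code. The results are stated in Section \ref{sec:main} and proved in Section \ref{sec:proofs}. Section \ref{sec:concl} lists what remains open.

{\bf Notation:} Logarithms are natural. $A^*$ is the conjugate transpose of $A$, and $A^{-*}=(A^*)^{-1}$. $\CN$ denotes the circularly symmetric complex Gaussian law, and $\one_k$ the all-ones vector of length $k$. For a rate pair, $R_{\max}=\max(R_1,R_2)$ and $R_{\min}=\min(R_1,R_2)$.

\section{System Model}\label{sec:model}

The input is $X_t\in\mathbb C^M$, and receiver $k\in\{1,2\}$ observes
\begin{equation}
Y_{k,t}=H_{k,t}X_t+Z_{k,t}\in\mathbb C^N .
\end{equation}
All entries of all $H_{k,t}$ and $Z_{k,t}$ are i.i.d.\ $\CN(0,1)$. We write $H_t$, $Y_t$ and $Z_t$ for the two users' quantities stacked, so that $H_t$ is $2N\times M$. When the time index is dropped, $H_k$, $Y_k$ and $Z_k$ refer to user $k$.

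The messages $W_1,W_2$ are independent and uniform, with rates $R_1,R_2$. The input $X_t$ is a function of $(W_1,W_2,H^{t-1},Y^{t-1})$, subject to $\sum_{t=1}^n\E\|X_t\|^2\le nP$. As in \cite{MAT,VMA}, both receivers know the fading, so receiver $k$ decodes $W_k$ from $(Y_k^n,H^n)$. The capacity region $\mathcal C$ is the closure of the set of rate pairs achievable with vanishing error probability. It is convex and symmetric. The largest sum rate in $\mathcal C$ is denoted by $C_\Sigma$.

The results are expressed through
\begin{equation}
g_1(p)=\E\log\det\Bigl(I+\frac pM H_1H_1^*\Bigr),\qquad
g_2(p)=\E\log\det\Bigl(I+\frac pM HH^*\Bigr).
\end{equation}
Both functions increase continuously from $0$ to $\infty$. They are the capacities at power $p$ of one receiver and of the two receivers together \cite{Telatar}. Without feedback the receivers are statistically identical, and the sum capacity is $g_1(P)$.

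For $M\ge2N$ we also need
\begin{equation}\label{eq:kappa}
\kappa=2\E\log\det(H_1H_1^*)-\E\log\det(HH^*)=\sum_{i=0}^{N-1}\bigl[\psi(M-i)-\psi(M-N-i)\bigr].
\end{equation}
Thus $\kappa=1/(M-1)$ when $N=1$. The difference $2g_1(p)-g_2(p)$ equals $I(Y_1;Y_2|H)$ for the input $\CN(0,\frac pMI)$. It is nondecreasing in $p$ by data processing, and it tends to $\kappa$. Hence
\begin{equation}\label{eq:gk}
g_1(p)\le g_2(p),\qquad 0\le 2g_1(p)-g_2(p)\le\kappa .
\end{equation}

\section{Preliminaries and the Coding Scheme}\label{sec:prelim}

\subsection{Two Known Tools Revisited}

Call $(U,X)$ \emph{admissible} if it is independent of $(H,Z)$ and $\E\|X\|^2\le P$. For such a pair, put
\begin{equation}
I_1=I(X;Y_1|U,H),\qquad I_2=I(X;Y_1,Y_2|U,H),\qquad J=2I_1-I_2 .
\end{equation}
The two outputs are independent given $(X,H)$, so $J=I(Y_1;Y_2|U,H)\ge0$. The first tool is the outer bound of \cite{EG,OL}, as used in \cite{MAT,VMA}.

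\begin{lemma}\label{lem:outer}
If $(R_1,R_2)\in\mathcal C$, then for every $\epsilon>0$ some admissible pair satisfies
$R_1\le g_1(P)-I_1+\epsilon$ and $R_2\le I_2+\epsilon$.
In particular, $R_{\max}+\frac12R_{\min}\le g_1(P)$.
\end{lemma}

\begin{proof}
Let $U_t=(W_1,H^{t-1},Y^{t-1})$. The matrix $H_t$ is independent of the messages and of the past. Fano's inequality and the chain rule therefore give
\begin{align*}
nR_1-o(n)&\le\sum_t I(W_1;Y_{1,t}|Y_1^{t-1},H^t)\le\sum_t I(U_t;Y_{1,t}|H_t),\\
nR_2-o(n)&\le I(W_2;Y^n,H^n|W_1)\le\sum_t I(X_t;Y_t|U_t,H_t).
\end{align*}
Let $Q$ be a uniform time index, $U=(Q,U_Q)$ and $X=X_Q$. Then $I(U;Y_1|H)=I(X;Y_1|H)-I_1\le g_1(P)-I_1$. The last claim follows from $I_2\le2I_1$ and symmetry.
\end{proof}

The second tool combines the I-MMSE formula \cite{GSV} with the single-crossing property \cite{GWSV}.

\begin{lemma}\label{lem:mmse}
Let $S$ be a complex random variable with $\E|S|^2<\infty$, let $V$ be arbitrary, and let $Z'\sim\CN(0,1)$ be independent of $(S,V)$. Let $\mmse(\gamma)$ be the minimum mean square error of $S$ given $(\sqrt\gamma S+Z',V)$. Then
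$$I(S;\sqrt\gamma S+Z'|V)=\int_0^\gamma\mmse(\gamma')\,d\gamma',$$
and $1/\mmse(\gamma)-\gamma$ is nondecreasing, with the convention $1/0=\infty$. In particular, $\mmse(\gamma)\le1/\gamma$.
\end{lemma}

\begin{proof}
The formula is from \cite{GSV}. An observation at level $\gamma+\delta$ is equivalent to two observations with independent noises, at levels $\gamma$ and $\delta$. If the first leaves conditional variance $v$, a linear estimate from the second leaves $v/(1+\delta v)$. Jensen's inequality gives $\mmse(\gamma+\delta)\le\mmse(\gamma)/(1+\delta\,\mmse(\gamma))$.
\end{proof}

\subsection{The Coding Scheme}\label{sec:scheme}

Fix $p\in(0,P]$ and $\tau\in(0,1]$, and put $q=p/M$. Transmission proceeds in blocks. A block consists of $d$ idle uses, where $d\ge M$ is a constant, followed by $n$ active uses indexed by $t=1,\dots,n$. Let $\ell=\lfloor\tau n\rfloor$.

A block carries a codeword $c_1,\dots,c_n\in\mathbb C^M$ that both receivers decode. It also carries two message points $m_1,m_2$ from a finite set $\mathcal M\subset\mathbb C^M$, one for each user.

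Let $A_t$ be the upper triangular matrix with positive diagonal such that
$$A_t^*A_t=I+qH_t^*H_t,$$
and let $\Phi_t=A_{t-1}\cdots A_1$, with $\Phi_1=I$. Write $\tilde Y_{k,t}=Y_{k,t}-H_{k,t}c_t$ for the output with the codeword removed.

{\bf Initialization:} Let $D$ be $\sqrt q$ times the vector of outputs at the first antenna of receiver 1 during the first $M$ idle uses. Then $D\sim\CN(0,qI)$, and both receiver 1 and the transmitter know it.

{\bf Shares:} For each candidate $m\in\mathcal M$ and $t\le\ell$, define
\begin{equation}\label{eq:shares}
\begin{aligned}
u_1(m)&=D+m,& u_{t+1}(m)&=A_tu_t(m)-qA_t^{-*}H_{1,t}^*\tilde Y_{1,t},\\
v_1(m)&=m,& v_{t+1}(m)&=A_tv_t(m)+qA_t^{-*}H_{2,t}^*\tilde Y_{2,t}.
\end{aligned}
\end{equation}
Once the codeword is decoded, receiver 1 can compute every $u_t(m)$ and receiver 2 can compute every $v_t(m)$. The transmitter can compute both before time $t$.

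{\bf Encoder:} The transmitter sends $X_t=c_t+e_t$ for $t\le\ell$ and $X_t=c_t$ for $t>\ell$, where
$$e_t=u_t(m_1)-v_t(m_2).$$
At the end of the block it rounds $u_{\ell+1}(m_1)$ to a nearest point $j$ of the lattice $\Lambda=(\mathbb Z+i\mathbb Z)^M$. It includes a hash value $\varphi(j)$ in the index of the next block's codeword.

{\bf Decoders:} Receiver 1 declares the unique $m$ for which some $j'\in\Lambda$ with $\|j'-u_{\ell+1}(m)\|\le n$ has the received hash value. Receiver 2 does the same with $v_{\ell+1}(m)$.

The signal $e_t$ is the normalized $S$-$K$ error of a receiver that sees both outputs and estimates $m_1-m_2$. The two true shares grow exponentially, but their difference stays bounded in mean square. This is why one lattice point serves both users.

\section{Main Results}\label{sec:main}

We begin with the properties of the code, and then treat one and several transmit antennas in turn.

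\subsection{Rates of the Coding Scheme}

The first proposition adapts \cite[Prop.~4]{LLPS} to the present setting.

\begin{proposition}\label{prop:noise}
Fix the codeword and the message points of a block, and let $\theta=m_1-m_2$.
\begin{enumerate}
\item For $t\le\ell+1$ we have $e_t=\bar e_t+\Phi_t^{-*}\theta$, where $\|\Phi_t^{-*}\theta\|\le\|\theta\|$, and $\bar e_t\sim\CN(0,qI)$ is a function of the block's past noise and fading only.
\item If $\theta=0$, the pairs $(H_t,\tilde Y_t)$, $t\le\ell$, are i.i.d., and $\tilde Y_t\sim\CN(0,I+qH_tH_t^*)$ given $H_t$.
\item For any $\theta$, the joint law of these pairs is within total variation $\|\theta\|/\sqrt{2q}$ of the law in 2).
\end{enumerate}
\end{proposition}

\begin{proof}
See Section \ref{pf:noise}.
\end{proof}

We will take $\|\theta\|=O(1/n)$. The codeword then faces an ordinary memoryless channel, while $\mathcal M$ can still have any rate below $\tau g_2(p)$.

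\begin{proposition}\label{prop:inner}
For all $M$, $N$, $p\in[0,P]$ and $\tau\in[0,1]$, the region $\mathcal C$ contains every nonnegative pair with
\begin{equation}\label{eq:inner}
R_{\min}\le\tau g_2(p),\qquad R_{\max}\le g_1(P)-\tau g_1(p).
\end{equation}
\end{proposition}

\begin{proof}
See Section \ref{pf:inner}.
\end{proof}

\subsection{One Transmit Antenna}

\begin{theorem}\label{thm:one}
Let $M=1$. For every $N$ and every $P>0$,
$$\mathcal C=\bigl\{(R_1,R_2)\ge0:\ R_{\max}+g_1\bigl(g_2^{-1}(R_{\min})\bigr)\le g_1(P)\bigr\}.$$
\end{theorem}

\begin{proof}
See Section \ref{pf:one}.
\end{proof}

\begin{corollary}\label{cor:one}
For $M=N=1$,
$$C_\Sigma=g_1(P)+1-\frac{g_1(p)}{p},$$
where $p$ is the solution of $g_1(p)+g_2(p)=g_1(P)$. The gain from feedback tends to one nat as $P\to\infty$.
\end{corollary}

\begin{proof}
The sum rate is largest at the symmetric point, where $R_1=R_2=g_2(p)=g_1(P)-g_1(p)$. Integration by parts gives
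$$g_1(p)=\int_0^\infty\frac{pe^{-\gamma}}{1+p\gamma}\,d\gamma,\qquad g_2(p)=\int_0^\infty\frac{p(1+\gamma)e^{-\gamma}}{1+p\gamma}\,d\gamma .$$
Hence $g_2(p)-g_1(p)=1-g_1(p)/p$. Finally, $p\to\infty$ as $P\to\infty$.
\end{proof}

For example, $p=1$ corresponds to $P\approx5.8$. There the sum capacity is $2$ nats, against about $1.60$ nats without feedback.

\subsection{Several Transmit Antennas}

The bound $R_{\max}+\frac12R_{\min}\le g_1(P)$ discards the redundancy $J$ between the two outputs. The next result shows that no input distribution can avoid this redundancy. The comparison is with a code that sends an isotropic Gaussian signal for a fraction $I_2/(2N\log P)$ of the time and incurs redundancy $\kappa$ while doing so.

\begin{proposition}\label{prop:red}
Let $M\ge2N$. There is a constant $c$, depending only on $M$ and $N$, such that for $\log P\ge1$ every admissible pair satisfies
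$$J\ge\frac{\kappa I_2}{2N\log P}-\frac{c}{\log P}.$$
\end{proposition}

\begin{proof}
See Section \ref{pf:red}.
\end{proof}

\begin{theorem}\label{thm:many}
Let $M\ge2N$, and let $\mathcal A$ be the set of nonnegative pairs with
\begin{equation}\label{eq:A}
R_{\max}+\frac{g_1(P)}{g_2(P)}R_{\min}\le g_1(P).
\end{equation}
\begin{enumerate}
\item For every $P$ we have $\mathcal A\subset\mathcal C$, and each point of $\mathcal C$ is within $\kappa/6$ nats per user of a point of $\mathcal A$.
\item For all large $P$, every point of $\mathcal C$ satisfies \eqref{eq:A} with $c/\log P$ added to the right side. The constant $c$ depends only on $M$ and $N$.
\end{enumerate}
\end{theorem}

\begin{proof}
See Section \ref{pf:many}.
\end{proof}

\begin{corollary}\label{cor:many}
For $M\ge2N$ and $P\to\infty$,
$$C_\Sigma=\tfrac43g_1(P)-\tfrac29\kappa+O(1/\log P).$$
For $N=1$ this reads
$$C_\Sigma=\frac43\Bigl(\log\frac PM+\psi(M)\Bigr)-\frac2{9(M-1)}+O(1/\log P).$$
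\end{corollary}

\begin{proof}
By Theorem \ref{thm:many}, $C_\Sigma=2g_1g_2/(g_1+g_2)+O(1/\log P)$, with both functions evaluated at $P$. Moreover,
\begin{equation}\label{eq:vertex}
\frac{2g_1}3-\frac{g_1g_2}{g_1+g_2}=\frac{g_1(2g_1-g_2)}{3(g_1+g_2)} .
\end{equation}
The smallest eigenvalues of $H_1H_1^*$ and $HH^*$ have finite moments of order $-1/2$. Since $\log(1+x)\le\sqrt x$, it follows that $g_1=N\log\frac PM+\E\log\det(H_1H_1^*)+O(P^{-1/2})$, and similarly for $g_2$. Thus $2g_1-g_2=\kappa+O(P^{-1/2})$, and \eqref{eq:vertex} equals $\kappa/9+O(1/\log P)$.
\end{proof}

With two transmit antennas and single-antenna receivers, the constant term in $C_\Sigma-\frac43\log P$ is therefore about $-0.583$ nats. The gap in part 1) of Theorem \ref{thm:many} is then at most $0.25$ bits per user at every power.

\begin{remark}
The converse results also apply when only the fading is fed back. The code does need the outputs. The comparison with the $1.81$ bits of \cite{VMA} therefore concerns the channel with both kinds of feedback.
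\end{remark}

\section{Technical Proofs}\label{sec:proofs}

\subsection{Proof of Proposition \ref{prop:noise}}\label{pf:noise}

For $t\le\ell$ we have $\tilde Y_t=H_te_t+Z_t$. Subtracting the two recursions in \eqref{eq:shares} and using $A_t^*A_t-qH_t^*H_t=I$ gives
\begin{equation}\label{eq:loop}
e_{t+1}=A_te_t-qA_t^{-*}H_t^*\tilde Y_t=A_t^{-*}(e_t-qH_t^*Z_t),\qquad e_1=D+\theta .
\end{equation}
Let $\bar e_t$ solve the last recursion from $\bar e_1=D$. Then $e_t=\bar e_t+\Phi_t^{-*}\theta$. Each $A_t^{-*}$ has norm at most one, because $A_t^*A_t\succeq I$.

Take $\theta=0$. Suppose that $e_t\sim\CN(0,qI)$ is independent of $(H_s,\tilde Y_s)_{s<t}$, which is true for $t=1$. Given these pairs and $H_t$, the vectors $e_{t+1}$ and $\tilde Y_t$ are jointly circularly symmetric Gaussian, with
\begin{align*}
\mathrm{Cov}(e_{t+1})&=A_t^{-*}(qI+q^2H_t^*H_t)A_t^{-1}=qI,\\
\mathrm{Cov}(e_{t+1},\tilde Y_t)&=A_t^{-*}(qH_t^*-qH_t^*)=0,\\
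\mathrm{Cov}(\tilde Y_t)&=I+qH_tH_t^* .
\end{align*}
So the supposition holds at time $t+1$. Induction proves 1) and 2).

By \eqref{eq:loop}, the pairs are a fixed function of $e_1$ and of the noise and fading in the active uses, which are independent of $e_1$. The relative entropy between $\CN(\theta,qI)$ and $\CN(0,qI)$ is $\|\theta\|^2/q$. Data processing and Pinsker's inequality prove 3).

\subsection{Proof of Proposition \ref{prop:inner}}\label{pf:inner}

If $\tau p=0$, the claim is the single-user coding theorem. Otherwise, by symmetry and closure, we may assume that $R_1\ge R_2$ and that for some $\delta\in(0,1)$
$$R_2<(1-\delta)\tau g_2(p),\qquad R_1+2\delta<g_1(P)-\tau g_1(p).$$

\emph{Message points.} Let $\lambda_i=\E\log(A_t)_{ii}$, so that $2\sum_{i=1}^M\lambda_i=g_2(p)$. If $G_i$ consists of the first $i$ columns of $H_t$, then
$$(A_t)_{ii}^2=\frac{\det(I+qG_iG_i^*)}{\det(I+qG_{i-1}G_{i-1}^*)}>1\quad\text{almost surely},$$
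where the denominator is $1$ for $i=1$. Hence $\lambda_i>0$.

Let $L_i=\lceil e^{\ell(1-\delta)\lambda_i}\rceil$. Consider the grid of points whose $i$th coordinate has real and imaginary parts in $\{0,1,\dots,L_i-1\}/(nL_i)$. For large $n$ it has at least $\lceil e^{nR_2}\rceil$ points. Let $\mathcal M$ consist of that many of them. Then $\|\theta\|\le\sqrt{2M}/n$.

\emph{Codewords.} Consider the memoryless channel $Y_1=H_1X+\tilde Z$, where $H_1$ is known at the receiver and $\tilde Z\sim\CN(0,I+qH_1H_1^*)$ given $H_1$. The input $\CN(0,\frac{P-p}MI)$ has mutual information $g_1(P)-g_1(p)$. By the coding theorem with an input constraint \cite[Ch.~7]{Gallager}, every smaller rate is achieved with vanishing maximal error probability by codewords of power at most $P-p$.

Use such a code for $t\le\ell$. For $t>\ell$, use a code of power $P$ and rate close to $g_1(P)$ for the original channel. Either part is omitted if it has zero length or zero power. For large $n$ the concatenation has rate greater than $R_1+2\delta$.

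Its index carries two items: the previous block's hash value, which takes $\lceil e^{n(R_2+\delta)}\rceil$ values, and an additional message of rate $R_1-R_2$ for user 1. Condition on the messages and on all earlier blocks. By Proposition \ref{prop:noise}, each receiver's channel is within total variation $O(1/n)$ of the channel for which the code was designed. So both receivers decode the codeword with probability tending to one.

\emph{Power.} Under the same conditioning, $\bar e_t$ has mean zero and $\E\|\bar e_t\|^2=p$. Without the terms $\Phi_t^{-*}\theta$, the expected energy of a block is therefore at most $nP$. By Minkowski's inequality, the actual expected energy is at most
$$\bigl(\sqrt{nP}+\sqrt{2M/n}\bigr)^2\le nP+2\sqrt{2MP}+2M .$$
This is at most $(n+d)P$ for a suitable constant $d$.

\emph{Separation.} The matrix $\Phi_{\ell+1}$ is upper triangular. By the law of large numbers, with probability tending to one its $i$th diagonal entry is at least $e^{\ell(1-\delta/2)\lambda_i}$ for every $i$. Let $m\ne m'$ be points of $\mathcal M$, and let $i$ be the last coordinate in which they differ. On that event, for large $n$,
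\begin{equation}\label{eq:sep}
\|\Phi_{\ell+1}(m-m')\|\ge(\Phi_{\ell+1})_{ii}\,|m_i-m_i'|\ge\frac{e^{\ell\delta\lambda_i/2}}{2n}>2n ,
\end{equation}
where the subscript $i$ denotes a coordinate. By \eqref{eq:shares},
$$u_{\ell+1}(m)-u_{\ell+1}(m')=v_{\ell+1}(m)-v_{\ell+1}(m')=\Phi_{\ell+1}(m-m').$$

\emph{Decoding the points.} The lattice point $j$ is within $\sqrt M$ of $u_{\ell+1}(m_1)$, and within $\sqrt M+\|e_{\ell+1}\|$ of $v_{\ell+1}(m_2)$. By Proposition \ref{prop:noise}, both distances are at most $n$ with probability tending to one. In that case the true message points pass the decoders' tests. By \eqref{eq:sep}, a false point can pass only through some $j'\ne j$ with $\varphi(j')=\varphi(j)$.

Draw the values of $\varphi$ independently and uniformly, afresh for each block, as in random binning \cite{SlW}. They are independent of that block's shares. Each receiver examines at most $|\mathcal M|(2n+1)^{2M}$ lattice points. The probability of a collision is therefore at most
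$$|\mathcal M|(2n+1)^{2M}e^{-n(R_2+\delta)},$$
which tends to zero.

\emph{Chaining the blocks.} Send $B$ such blocks, followed by one that carries only the last hash value. For fixed $B$, the union of all the error events above has vanishing probability. The power bound holds for every choice of the hash functions, so we may fix a good choice. The rates tend to $\frac B{B+1}(R_1,R_2)$ as $n\to\infty$. Letting $B\to\infty$ proves the proposition.

\subsection{Proof of Theorem \ref{thm:one}}\label{pf:one}

Achievability is Proposition \ref{prop:inner} with $\tau=1$ and $p=g_2^{-1}(R_{\min})$.

For the converse, take an admissible pair and apply Lemma \ref{lem:mmse} with $S=X$ and $V=U$. Since $M=1$, combining the antennas reduces $Y_1$ and $Y$ to scalar observations at levels $\|H_1\|^2$ and $\|H\|^2$. These have Gamma laws of shapes $N$ and $2N$. Let $T_1$ and $T_2$ be their tail functions. Then, for $k=1,2$,
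$$I_k=\int_0^\infty\mmse(\gamma)T_k(\gamma)\,d\gamma,\qquad g_k(p)=\int_0^\infty\frac p{1+p\gamma}T_k(\gamma)\,d\gamma .$$
The ratio of the two densities is proportional to $\gamma^N$, so $\varrho=T_2/T_1$ is nondecreasing.

Choose $p\in[0,P]$ with $g_1(p)=I_1$. We claim that $I_2\le g_2(p)$. If $p=0$, this follows from $I_2\le2I_1$. Otherwise let
$$f(\gamma)=\mmse(\gamma)-\frac p{1+p\gamma},\qquad\text{so that}\qquad\int fT_1=0 .$$
The sign of $f$ is that of $1/p-(1/\mmse(\gamma)-\gamma)$. By Lemma \ref{lem:mmse}, there is $\gamma_0\in[0,\infty]$ such that $f\ge0$ below $\gamma_0$ and $f\le0$ above it. If $\gamma_0=\infty$, then $f=0$ almost everywhere, and the claim holds. If not,
$$I_2-g_2(p)=\int f(\gamma)\bigl(\varrho(\gamma)-\varrho(\gamma_0)\bigr)T_1(\gamma)\,d\gamma\le0 .$$

Lemma \ref{lem:outer} now gives $R_1\le g_1(P)-g_1(p)+\epsilon$ and $R_2\le g_2(p)+\epsilon$. Eliminating $p$ and letting $\epsilon\to0$ yields $R_1+g_1(g_2^{-1}(R_2))\le g_1(P)$. The same holds with the users exchanged.

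\subsection{Proof of Proposition \ref{prop:red}}\label{pf:red}

Let $L=\log P\ge1$. The letter $c$ denotes constants that depend only on $M$ and $N$ and may change from line to line. The plan is to pass to the singular directions of the fading and then average over $L$ nats of signal-to-noise ratio. The averaging removes the effect of any fine structure in $X$.

\emph{Step 1: observations along random orthogonal directions.}
Let $\Omega$ be a Haar-distributed $M\times M$ unitary matrix, independent of everything else, with rows $\Omega_i$. For $k\le2N$ and $x\in(0,\infty)^k$, let $O_i=\sqrt{x_i}\,\Omega_iX+Z_i'$, with independent $\CN(0,1)$ noises. Define
$$F(x)=I(X;O_1,\dots,O_k|U,\Omega),$$
and write $a$ for the function $F$ when $k=1$. Also let
$$\Delta(x)=\sum_ia(x_i)-F(x)=\sum_ih(O_i|U,\Omega)-h(O_1,\dots,O_k|U,\Omega).$$
Thus $\Delta$ is the conditional total correlation of the $O_i$. By data processing, $F$ and $\Delta$ are nonnegative and nondecreasing in each coordinate. Conditional independence of the $O_i$ given $(X,\Omega)$ gives $F(x',x'')\le F(x')+F(x'')$.

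Lemma \ref{lem:mmse} and the Gaussian bound on entropy give, for $r\ge0$,
\begin{equation}\label{eq:a}
0\le a(e^r\gamma)-a(\gamma)\le r,\qquad a(\gamma)\le\log(1+\gamma P).
\end{equation}
Since $F+\Delta=\sum_ia(x_i)$ and both terms are monotone, multiplying $x$ by $e^r$ raises each of them by at most $kr$. With $r(x)=\max_i|\log x_i|$, it follows that
\begin{equation}\label{eq:lip}
|F(x)-F(\one_k)|\le k\,r(x),\qquad\Delta(e^r\one_k)\le\Delta(\one_k)+kr .
\end{equation}

\emph{Step 2: a bound at every scale.}
Let $\alpha\in(0,\infty)^N$ and $\beta\in(0,\infty)^{2N}$ be the eigenvalues of $H_1H_1^*$ and $HH^*$. Split $\beta=(\beta',\beta'')$ into two halves. The determinants of these matrices are products of independent Gamma variables, and their largest eigenvalues are bounded by their traces. Hence $r(\alpha)$ and $r(\beta)$ have finite second moments.

The law of the fading is unchanged by right multiplication with $\Omega$, so its right singular vectors may be taken to be Haar distributed and independent of its singular values. Therefore $I_1=\E F(\alpha)$ and $I_2=\E F(\beta)$.

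For $s\ge0$, replace each $Y_k$ by $e^{-s/2}Y_k+\sqrt{1-e^{-s}}\,Z_k''$, with independent standard noises $Z_k''$. This scales all eigenvalues by $e^{-s}$, and it cannot increase $I(Y_1;Y_2|U,H)$. So
\begin{equation}\label{eq:scale}
J\ge2\E F(e^{-s}\alpha)-\E F(e^{-s}\beta)\ge2\E F(e^{-s}\alpha)-\E F(e^{-s}\beta')-\E F(e^{-s}\beta'').
\end{equation}

\emph{Step 3: averaging over the scales.}
For $x\in(0,\infty)^N$, let $K(x)=\int_0^LF(e^{-s}x)\,ds$. We claim that, with $r=r(x)$,
\begin{equation}\label{eq:K}
\Bigl|K(x)-K(\one_N)-a(1)\sum_i\log x_i\Bigr|\le N(r^2+r)+r\bigl(\Delta(\one_N)+Nr\bigr).
\end{equation}
We treat the two parts of $F=\sum_ia(x_i)-\Delta$ separately.

The function $k(y)=\int_0^La(e^{y-s})\,ds$ has derivative $a(e^y)-a(e^{y-L})$. By \eqref{eq:a},
$$|a(e^y)-a(1)|\le|y|,\qquad 0\le a(e^{y-L})\le\log(1+e^y)\le|y|+1 .$$
Hence $|k(y)-k(0)-a(1)y|\le y^2+|y|$. Summing over $y=\log x_i$ gives the first term on the right of \eqref{eq:K}.

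Next, $\Delta(e^{-s}x)$ lies between $\Delta(e^{-s-r}\one_N)$ and $\Delta(e^{-s+r}\one_N)$. The function $s\mapsto\Delta(e^{-s}\one_N)$ is nonnegative and nonincreasing. Shifting its interval of integration by $r$ in either direction changes the integral by at most $r\Delta(e^r\one_N)$. Together with \eqref{eq:lip}, this proves \eqref{eq:K}.

Integrate \eqref{eq:scale} over $s\in[0,L]$ and apply \eqref{eq:K} to $\alpha$, $\beta'$ and $\beta''$. The terms $K(\one_N)$ cancel. By \eqref{eq:kappa}, the expected logarithms add up to $\kappa$. We obtain
\begin{equation}\label{eq:avg}
LJ\ge\kappa\,a(1)-c\bigl(1+\Delta(\one_N)\bigr).
\end{equation}

\emph{Step 4: removing $\Delta$.}
Let $\delta_k=F(\one_k)-F(\one_{k-1})$, with $F(\one_0)=0$. The observations are exchangeable and conditioning reduces entropy, so $\delta_k$ is nonincreasing in $k$. Therefore
$$\Delta(\one_N)=\sum_{k=1}^N(\delta_1-\delta_k)\le N(\delta_1-\delta_{N+1})\le N\sum_{k=1}^N(\delta_k-\delta_{k+N})=N\bigl(2F(\one_N)-F(\one_{2N})\bigr).$$
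By \eqref{eq:lip}, the last expression is at most $N(J+c)$. Thus \eqref{eq:avg} gives $(L+c)J\ge\kappa\,a(1)-c$. Since $a(1)\le L+1$, we conclude that
$$J\ge\frac{\kappa\,a(1)}L-\frac cL .$$
Finally, \eqref{eq:lip} and subadditivity give $I_2\le F(\one_{2N})+c\le2Na(1)+c$. This proves the proposition.

\subsection{Proof of Theorem \ref{thm:many}}\label{pf:many}

Write $g_k$ for $g_k(P)$, and let $L=\log P$.

Proposition \ref{prop:inner} with $p=P$ and $\tau=R_{\min}/g_2$ shows that $\mathcal A\subset\mathcal C$. By Lemma \ref{lem:outer}, $\mathcal C$ lies in the quadrilateral with vertices $(0,0)$, $(g_1,0)$, $(0,g_1)$ and $(\frac23g_1,\frac23g_1)$. The convex set $\mathcal A$ contains the first three vertices, and also the symmetric point with coordinates $g_1g_2/(g_1+g_2)$. By \eqref{eq:vertex} and \eqref{eq:gk}, this point is within $\kappa/6$ of the fourth vertex in each coordinate. Taking convex combinations proves 1).

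For 2), note that $I_1=\frac12(I_2+J)$. Combining Lemma \ref{lem:outer} with Proposition \ref{prop:red} and letting $\epsilon\to0$ gives
\begin{equation}\label{eq:last}
R_1+\Bigl(\frac12+\frac\kappa{4NL}\Bigr)R_2\le g_1+\frac cL .
\end{equation}
On the other hand, $g_2\ge2NL-c$. By \eqref{eq:gk}, for large $P$,
$$\frac{g_1}{g_2}=\frac12+\frac{2g_1-g_2}{2g_2}\le\frac12+\frac\kappa{4NL}+\frac c{L^2}.$$
Since $R_2\le g_1\le cL$, replacing the coefficient of $R_2$ in \eqref{eq:last} by $g_1/g_2$ adds at most $c/L$ to the left side. The same argument applies with the users exchanged, which proves 2).

\section{Conclusion}\label{sec:concl}

We determined the capacity region of the two-user Rayleigh fading broadcast channel with fading and output feedback. The characterization is exact for one transmit antenna, and has an error of order $1/\log P$ when $M\ge2N$. The independence between the $S$-$K$ signal and its message, which provides secrecy in \cite{LLPS}, serves here to let a common codeword be superimposed on a refinement that neither receiver can decode alone.

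Several questions are not settled here. For $M\ge2$ we have not found the exact region at finite power, and for $1<M<2N$ we have only the bounds of Lemma \ref{lem:outer} and Proposition \ref{prop:inner}. The code requires both receivers to decode the same codeword, so users with different fading statistics need a further idea, as do three or more users. Finally, we do not know whether the constant in Corollary \ref{cor:many} can be attained when only the fading is fed back.

\end{document}
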